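\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newtheorem*{assumption}{Assumption $\star$}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\vir}{\mathrm{virt}}
\newcommand{\simp}{\mathrm{sim}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\LGW}{\mathsf{LGW}}
\newcommand{\OGW}{\mathsf{OGW}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bP}{\mathbb{P}}
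\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\wf}{\mathsf{f}}
\newcommand{\wu}{\mathsf{u}}
\newcommand{\wv}{\mathsf{v}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Aut}{Aut}

\title[A short proof of the log-open correspondence]{A short proof of the log-open correspondence for two-component Looijenga pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schuler proved that the logarithmic Gromov--Witten invariants of a two-component Looijenga pair match, in all genera, the open invariants of a toric Calabi--Yau threefold. We give a short proof which does not rely on the logarithmic-local correspondence of van Garrel, Nabijou and Schuler. It rests on two observations: a curve covering the first boundary component has a node which kills its contribution, and all rubber terms lie in Chow groups which are zero. We also show that a properness condition used implicitly in the original proof cannot be dropped, and that it can always be arranged if the second boundary component has self-intersection at least two.
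\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A conjecture of Bousseau, Brini and van Garrel \cite[Conjecture~1.3]{BBvG} ties together two curve counts. For a boundary with two components they are the following.
\begin{itemize}
\item \textbf{Logarithmic invariants} of a Looijenga pair $(S|D_1+D_2)$. Here $S$ is a smooth projective rational surface, and $D_1,D_2$ are smooth rational curves which meet transversally in two points and satisfy $D_1+D_2\sim -K_S$. The invariant $\LGW_{g,m}$ counts, with a $\lambda_g$ insertion, curves of genus $g$ and class $\beta$ which pass through $m$ points of $S$, are maximally tangent to $D_2$, and meet $D_1$ with orders $\bc=(c_1,\dots,c_n)$. The first $n-m$ contact points on $D_1$ are prescribed.
\item \textbf{Open invariants} of a toric Calabi--Yau threefold $X$ with an outer brane $L$ and a framing $\wf$. The invariant $\OGW_{g,\bc,\beta'}(X,L,\wf)$ counts bordered curves of genus $g$ and class $\beta'$ whose boundary circles have winding numbers $c_1,\dots,c_n$.
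\end{itemize}
The comparison of the two is due to Schuler \cite{Sch}. The purpose of this note is to give a simpler proof.

\subsection{The correspondence}
The hypotheses are those of \cite{Sch}.

\begin{assumption}
The pair $(S|D_1+D_2)$ and the effective class $\beta$ are such that
\begin{itemize}
\item $D_1\cdot\beta>0$ and $D_2\cdot\beta>0$;
\item $D_2^2\geq 0$;
\item $(S|D_1)$ has a deformation to a smooth projective toric surface $S'$ with a toric curve $D_1'$.
\end{itemize}
The deformation is understood to be \textbf{proper for $\beta$}: every connected compact curve of class $\beta$ in $Y=\Tot\omega_{S'}(D_1')$ lies in the zero section.
\end{assumption}

\begin{thmA}[Theorem~\ref{thm:main}; {\cite[Theorem~B]{Sch}}]
Under Assumption~$\star$, let $(X,L,\wf)$ and $\beta'$ be given by Construction~\ref{con:triple}. Then for all $\bc$ and all $0\leq m\leq n$
\begin{equation}\label{eq:main}
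\sum_{g\geq0}\hbar^{2g-2}\,\OGW_{g,\bc,\beta'}(X,L,\wf)
=\frac{(-1)^{D_1\cdot\beta}}{m!\prod_{i=0}^{m-1}c_{n-i}}\;
\frac{(-1)^{D_2\cdot\beta+1}}{2\sin\frac{(D_2\cdot\beta)\hbar}{2}}\;
\sum_{g\geq0}\hbar^{2g-1}\,\LGW_{g,m}\,.
\end{equation}
\end{thmA}

The conjecture of \cite{BBvG} is the case $m=n=1$.

\subsection{Properness}
The last sentence of Assumption~$\star$ says that the spaces of stable maps to $Y$ of class $\beta$ are proper. It is automatic if $-K_{S'}-D_1'$ is nef, and in particular if $S'=S$. It is not listed among the hypotheses of \cite{Sch}, but it is used there: the proof integrates over these spaces, whose properness is asserted in \cite[Remark~1.12]{Sch}, and \cite[Section~2]{Sch} is written for $S'=S$. We spell the condition out because \emph{formula \eqref{eq:main} is false without it}; see Examples~\ref{ex:one} and~\ref{ex:two}. On the other hand, it can usually be arranged.

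\begin{corB}[Proposition~\ref{prop:nef}]
If $D_2^2\geq2$, there is a toric deformation which is proper for all $\beta$ with $D_2\cdot\beta>0$. Hence \eqref{eq:main} holds for every such Looijenga pair and every effective class meeting both $D_i$ positively.
\end{corB}

This includes the pair $\bF_0(2,2)$, which is left open in the arXiv version of \cite{Sch}. If $D_2^2\in\{0,1\}$, as for $\mathrm{dP}_3(1,1)$, properness has to be checked for the class at hand, and we claim nothing when it fails.

\subsection{Strategy}
We pass through the local invariants $\Loc_g$ of $\cO_S(-D_2)$ relative to $D_1$:
\[
\boxed{\LGW_{g,m}}\ \overset{\text{Step I}}{\longleftrightarrow}\
\boxed{\LGW_{g,0}}\ \overset{\text{Step II}}{\longleftrightarrow}\
\boxed{\Loc_g}\ \overset{\text{Step III}}{\longleftrightarrow}\
\boxed{\OGW_{g}}
\]
\begin{itemize}
\item A curve which covers $D_1$ meets $D_2$ twice. Since it has only one marking tangent to $D_2$, it must contain a loop, and $\lambda_g$ discards it. Step~I then becomes an identity between two divisor classes. It replaces the degeneration and the vanishing lemmas of \cite[Section~3]{Sch}.
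\item Once the contact points on $D_1$ are fixed, the same observation keeps all contributing curves away from $D_1\cap D_2$. Step~II therefore needs only the classical degeneration formula. It replaces \cite[Theorem~A]{GNS}, whose proof is a long analysis of rigid tropical types in a normal crossings degeneration.
\item Step~III is a localisation. A single dimension count removes all rubber terms. It replaces the four vanishing lemmas of \cite[Section~2.4]{Sch}, one of which is again imported from \cite{GNS}.
\end{itemize}
No result of \cite{Sch} or \cite{GNS} is used. Apart from the general formalism of Gromov--Witten theory, the inputs are Fang and Liu's description \eqref{eq:open} of the open invariants and the multiple cover formula \eqref{eq:cap} of Bryan and Pandharipande.

\subsection{Context}
The construction of $(X,L,\wf)$, the passage through $\Loc_g$ and the choice of torus in Step~III are Schuler's. The edge computation in that step is standard; compare \cite{LLLZ,FL,LY,Sch}. Step~II is the case of \cite[Theorem~A]{GNS} with point conditions on $D_1$ only, and we do not recover the descendant insertions allowed there. The degeneration in Step~II, and the idea of finding a trivial factor in its obstruction bundle, come from van Garrel, Graber and Ruddat \cite{vGGR}. Excluding curves in the boundary by producing a loop goes back to Gross, Pandharipande and Siebert \cite{GPS}, and was combined with $\lambda_g$ by Bousseau \cite{Bou}. The description of point insertions as hyperplane classes is due to Kool and Thomas \cite{KT}. The dimension count in Step~III is in the spirit of Parker's view of such invariants as Lagrangian cycles \cite{Par}.

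\section{Statement of the main result}

We work over $\mathbb{C}$, with rational Chow groups. We write $\varphi\colon C\to S$ for a stable map and $\pi$ for the projection from a universal curve. Fix positive integers $c_1,\dots,c_n$ with sum $D_1\cdot\beta$ and put $d=D_2\cdot\beta$. The two points of $D_1\cap D_2$ are called the \textbf{corners}.

\subsection{Logarithmic and local invariants}
Let $\Mbar_{g,m}$ be the stack of stable logarithmic maps \cite{Che,AC,GS} to $(S|D_1+D_2)$ of genus $g$ and class $\beta$ with the following markings: $m$ interior ones, points $x_1,\dots,x_n$ of contact orders $c_1,\dots,c_n$ with $D_1$, and a point $y$ of contact order $d$ with $D_2$. Its virtual dimension is $g+m+n$. With $h_j=\ev_{x_j}^*[\pt_{D_1}]$ we set
\[
\LGW_{g,m}=\int_{[\Mbar_{g,m}]^{\vir}}(-1)^g\lambda_g\,\prod_{i=1}^m\ev_i^*[\pt_S]\,\prod_{j=1}^{n-m}h_j\,.
\]
For $\cL=\omega_S(D_1)\cong\cO_S(-D_2)$ we also set
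\[
\Loc_g(S|D_1)=\int_{[\Mbar_{g,\bc,\beta}(S|D_1)]^{\vir}}c_{d+g-1}\big(-R\pi_*\varphi^*\cL\big)\prod_{j=1}^nh_j\,.
\]
This makes sense for $(S'|D_1')$ too, with $\cL=\omega_{S'}(D_1')$. As in \cite{Sch}, a deformation is a logarithmically smooth family over an irreducible base together with an extension of $\cL$, and we transport $\beta$ along it. Since $h_j=-\frac12\ev_{x_j}^*c_1(\cL)$, the integrand extends over the family. Deformation invariance \cite[Appendix~A]{MR} gives
\begin{equation}\label{eq:deform}
\Loc_g(S|D_1)=\Loc_g(S'|D_1')\,.
\end{equation}

\subsection{Open invariants}
Let $X$ be a smooth toric Calabi--Yau threefold with Calabi--Yau torus $T$. An outer brane $L$ meets a non-compact toric curve, which contains one fixed point $q$. The tangent weights at $q$ are $\wu$, $\wv$ and $-\wu-\wv$, with $\wu$ along this curve. A framing is a weight $\wf=\wv-f\wu$ with $f\in\mathbb{Z}$. By \cite[Proposition~3.4]{FL}, in the normalisation of \cite{Sch},
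\begin{equation}\label{eq:open}
\OGW_{g,\bc,\beta'}(X,L,\wf)=\prod_{j=1}^n(-1)^{fc_j}\frac{\prod_{k=1}^{c_j-1}(fc_j+k)}{\wu\cdot c_j!}
\int_{[\Mbar_{g,n}(X,\beta')^T]^{\vir}}\frac{1}{e^T(N^{\vir})}\prod_{j=1}^n\frac{\ev_j^*[q]}{\frac{\wu}{c_j}-\psi_j}\,\bigg|_{\wf=0}.
\end{equation}
Unstable terms are read with the usual conventions. If $X$ is not semiprojective, the invariants are those of \cite{LLLZ} and obey the same formula. The reader may take \eqref{eq:open} as the definition.

\subsection{The correspondence and its three steps}

\begin{construction}[{\cite[Construction~1.8]{Sch}}]\label{con:triple}
Let $D\subset Y$ be the preimage of $D_1'$ and put $X=Y\setminus D$. Choose a toric curve $\ell\subset S'$ adjacent to $D_1'$, with fixed points $p\in D_1'$ and $q$. The brane $L$ sits on $\ell\setminus\{p\}$. The framing $\wf$ is the weight of $\cL$ at $p$, and $\wv$ is its weight at $q$, so that $f=\deg\cL|_\ell$. Finally, $\beta'$ is the class on $X$ with image $\beta-(D_1\cdot\beta)[\ell]$ in $Y$.
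\end{construction}

\begin{thm}\label{thm:main}
Under Assumption~$\star$, formula \eqref{eq:main} holds for the data of Construction~\ref{con:triple}.
\end{thm}

The theorem is obtained by combining \eqref{eq:deform} with the next three propositions. The first two do not use the toric deformation.

\begin{prop}\label{prop:I}
$\LGW_{g,m}=m!\,\big(\prod_{i=0}^{m-1}c_{n-i}\big)\,\LGW_{g,0}$.
\end{prop}

\begin{prop}\label{prop:II}
$\displaystyle\sum_{g\geq0}\hbar^{2g-2}\,\Loc_g(S|D_1)=\frac{(-1)^{d+1}}{2\sin\frac{d\hbar}{2}}\sum_{g\geq0}\hbar^{2g-1}\,\LGW_{g,0}$.
\end{prop}

\begin{prop}\label{prop:III}
$\Loc_g(S'|D_1')=(-1)^{D_1\cdot\beta}\,\OGW_{g,\bc,\beta'}(X,L,\wf)$.
\end{prop}

\section{Step I: removing the interior markings}

\subsection{Curves covering $D_1$}
Consider a logarithmic map $\varphi$ from a connected curve $C$ to a smooth variety with simple normal crossings boundary, and a boundary component $\Delta$. We recall the balancing condition \cite[Section~1.4]{GS}. Each special point $z$ on the normalisation of a component $A\subset C$ carries an integer $w_z$. It is the contact order with $\Delta$ if $z$ is a marking, and the two branches of a node carry opposite integers. One has $\Delta\cdot\varphi_*[A]=\sum w_z$, and even $\varphi^*\Delta=\sum w_z z$ on $A$ if $\varphi(A)\not\subset\Delta$.

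Summing over a connected component $K$ of $\varphi^{-1}(\Delta)$, which may be a point, gives Gathmann's relation \cite{Gat}
\begin{equation}\label{eq:balance}
\sum_{\text{markings }z\in K}w_z=\Delta\cdot\varphi_*[K]+\mu_K\,.
\end{equation}
Here $\mu_K$ is the total multiplicity with which the components not mapped into $\Delta$ meet $\Delta$ along $K$. In particular $\mu_K>0$ unless $K=C$.

\begin{lem}\label{lem:loop}
Let $\varphi$ be a non-constant logarithmic map to $(S|D_1)$ or to $(S|D_1+D_2)$, with markings $x_j$ of contact order $c_j$ along $D_1$.
\begin{enumerate}
\item If no component of $C$ covers $D_1$, then $\varphi_*[C]$ cuts out the divisor $\sum c_j\varphi(x_j)$ on $D_1$.
\item Suppose that the target is $(S|D_1+D_2)$ and that exactly one marking is tangent to $D_2$. If a component of $C$ covers $D_1$, then $C$ has a non-separating node.
\end{enumerate}
\end{lem}

\begin{proof}
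For (1), apply \eqref{eq:balance} with $\Delta=D_1$ and note that every $K$ is contracted.

For (2), take $\Delta=D_2$. It is nef because $D_2^2\geq0$, and $\varphi^{-1}(D_2)\neq C$. So the right-hand side of \eqref{eq:balance} is positive, and every $K$ contains the marking tangent to $D_2$. Thus $\varphi^{-1}(D_2)$ is connected. A component covering $D_1$ meets it over both corners, and this closes a cycle in the dual graph.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:I}}
Since $S$ is rational, the curves of class $\beta$ form a single linear system $|\beta|$. Let $\xi$ be the pullback of its hyperplane class under the morphism $\varphi\mapsto\varphi_*[C]$; see \cite{KT}.

Forgetting an interior marking identifies $\Mbar_{g,m}$ with the universal curve over $\Mbar_{g,m-1}$. The virtual class, $\lambda_g$, $\xi$ and the other evaluation classes all pull back. For an integral substack $V\subset\Mbar_{g,m-1}$, the universal curve over $V$ pushes forward to $V\times S$ as the pullback of the universal divisor over $|\beta|$. This divisor has class $\xi+\beta$, so $\pi_*(\varphi^*[\pt_S]\cap\pi^*[V])=\xi\cap[V]$. By induction on $m$,
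\begin{equation}\label{eq:xi}
\LGW_{g,m}=\int_{[\Mbar_{g,0}]^{\vir}}(-1)^g\lambda_g\,\xi^m\,h_1\cdots h_{n-m}\,.
\end{equation}

Let $U\subset\Mbar_{g,0}$ be the open locus of curves with no non-separating node, with its reduced structure. By Lemma~\ref{lem:loop}, on $U$ the divisor $\varphi_*[C]$ does not contain $D_1$ and restricts to $\sum c_j\varphi(x_j)$. Restriction to $D_1$ is a linear projection from $|\beta|$ to $|\cO_{\bP^1}(D_1\cdot\beta)|$. Pulling back the hyperplane class of the latter space therefore gives
\[
\xi=c_1h_1+\dots+c_nh_n\qquad\text{on }U.
\]
The class $\lambda_g$ kills every cycle supported outside $U$, because the residue at a non-separating node gives a trivial quotient of the Hodge bundle. By excision we may substitute $\sum c_jh_j$ for $\xi$ in \eqref{eq:xi}. Since $h_j^2=0$,
\[
\Big(\sum_j c_jh_j\Big)^m h_1\cdots h_{n-m}=m!\,c_{n-m+1}\cdots c_n\;h_1\cdots h_n\,.
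\]
This proves the proposition.\qed

\section{Step II: from logarithmic to local invariants}

Fix a point $x\in D_1\setminus D_2$. We call a map \textbf{pinned} if it sends all its markings $x_j$ to $x$. Stacks of pinned maps carry the refined Gysin pullback of the virtual class, which accounts for the insertions $h_j$.

\subsection{Degeneration}
Let $\cS$ be the blowup of $S\times\bA^1$ along $D_2\times\{0\}$, with projection $\rho\colon\cS\to S$. The central fibre is $\cS_0=S\cup P$, where $P$ is a $\bP^1$-bundle over $D_2=S\cap P$. Give $\cS$ the boundary $\rho^{-1}(D_1)+S+P$, and extend $\cL$ as
\[
\cL=\rho^*\cO_S(-D_2)\otimes\cO_{\cS}(P)\,.
\]
This bundle is trivial on $S\subset\cS_0$. On $P$ it is $\cO_P(-D_\infty)$, where $D_\infty$ is a section with $D_\infty^2=D_2^2\geq0$. So $\cL^{-1}$ is nef on every fibre of $\cS\to\bA^1$, and $\varphi^*\cL$ has no sections on a connected curve of negative total degree. Hence $\cE=R^1\pi_*\varphi^*\cL$ is a vector bundle, and deformation invariance gives
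\[
\Loc_g(S|D_1)=\int_{[M]^{\vir}}e(\cE)\,,
\]
where $M$ is the stack of pinned stable logarithmic maps to $\cS_0$ of genus $g$ and class $\beta$. Let $\cK$ be the corresponding proper stack of ordinary stable maps to $\cS_0$. The bundle $\cE$ is pulled back from $\cK$.

\subsection{Vanishing}
A node of a map in $\cK$ is \textbf{bad} if it maps to $S$ and if, after separating its two branches, $\cL$ has negative degree on each connected component. For example, every non-separating node mapping to $S$ is bad. The maps with a bad node form a closed substack of $\cK$. We call all other maps \textbf{good}.

\begin{lem}\label{lem:bad}
The class $e(\cE)$ kills every cycle supported on maps with a bad node.
\end{lem}

\begin{proof}
It suffices to treat an integral base. After a finite cover, a bad node and its two branches are defined over the whole base. Call this section $z$. The bundle $\varphi^*\cL$ has no sections on the fibres of the partial normalisation along $z$. The normalisation sequence therefore exhibits $z^*\varphi^*\cL$ as a subbundle of $\cE$. This line bundle is trivial, as $z$ maps to $S$.
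\end{proof}

Let $\cS_0^\circ\subset\cS_0$ be the complement of the two fibres of $P$ over the corners.

\begin{lem}\label{lem:corner}
Every good map in $M$ factors through $\cS_0^\circ$.
\end{lem}

\begin{proof}
We first note that $\cL$ has negative degree on each connected component $K$ of $\varphi^{-1}(P)$. This is clear if $K=C$. Otherwise \eqref{eq:balance} gives $P\cdot\varphi_*[K]<0$, since all markings have contact order zero with $P$, and the claim follows because $D_2$ is nef.

Suppose that a component $A$ covers $D_1\subset S$. Over the two corners it is attached by nodes $z_1,z_2$ to connected components $K_1,K_2$ of $\varphi^{-1}(P)$, possibly equal. After separating $z_1$, each connected component of the curve contains $K_1$ or $K_2$. So $z_1$ is bad.

For a good map there is thus no such $A$. By Lemma~\ref{lem:loop}(1), the map $\rho\circ\varphi$ meets $D_1$ only at $x$, and so it misses the corners.
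\end{proof}

\subsection{Decomposition}
In $\cS_0^\circ$ the boundary $\rho^{-1}(D_1)$ is disjoint from the double locus, so the classical degeneration formula applies. Its terms are indexed by connected decorated bipartite graphs $\Gamma$ with $S$-vertices, $P$-vertices and edge weights $d_e>0$. Let $M_\Gamma^\circ$ be the fibre product, along the evaluations at the edges, of the stacks of pinned logarithmic maps to the two components of $\cS_0^\circ$. It carries the Gysin pullback of the product of virtual classes along the diagonal. Write $M^\circ\subset M$ for the open substack of maps to $\cS_0^\circ$. The formula provides finite morphisms $M^\circ\leftarrow\widetilde M_\Gamma\to M_\Gamma^\circ$ over $\cK$ and classes $\alpha_\Gamma$ on $\widetilde M_\Gamma$ such that
\begin{equation}\label{eq:degen}
\sum_\Gamma\alpha_\Gamma\ \text{ pushes forward to }\ [M^\circ]^{\vir},\qquad
\alpha_\Gamma\ \text{ pushes forward to }\ \frac{\prod_e d_e}{|\Aut\Gamma|}\,[M_\Gamma^\circ]^{\vir}.
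\end{equation}
This is the logarithmic version \cite[Theorem~1.5]{KLR} of Li's formula \cite{Li}.\footnote{A horizontal boundary divisor which misses the double locus affects neither the list of rigid tropical types in \cite[Theorem~5.4]{ACGS} nor the gluing in \cite[Section~7]{Gro}. The formula is an identity of cycles, so it restricts to open substacks. To apply it to a projective target, blow up the corners of $S$ and degenerate to the normal cone of the strict transform of $D_2$. The resulting central fibre contains $\cS_0^\circ$ as an open subset.}

Suppose that $M_\Gamma^\circ$ contains a good map. The curve at a $P$-vertex misses a fibre of $P$, so it lies in a fibre, and $\cL$ has negative degree on it. If an $S$-vertex had two edges, both would be bad nodes. Hence $\Gamma$ is a \textbf{star}: a single $P$-vertex of class $d$ times a fibre, joined by one edge to each of $k\geq1$ $S$-vertices.

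For a star we compactify $M_\Gamma^\circ$ to the proper stack
\[
M_\Gamma=(M_1\times\dots\times M_k)\times_{D_2^k}M_P\,.
\]
Here $M_i$ parametrises pinned logarithmic maps to $(S|D_1+D_2)$ with a single marking $y_i$ tangent to $D_2$, and $M_P$ parametrises logarithmic maps to $(P|D_2)$ in a multiple of the fibre class. In a good map of $M_\Gamma$, the curves $C_i$ at the $S$-vertices have no non-separating node. By Lemma~\ref{lem:loop} they miss the corners, so the map lies in $M_\Gamma^\circ$.

Together with Lemma~\ref{lem:corner}, this shows that $M=M^\circ$ and $M_\Gamma=M_\Gamma^\circ$ over the good locus of $\cK$. We may thus push \eqref{eq:degen} forward to the good locus. By excision and Lemma~\ref{lem:bad},
\begin{equation}\label{eq:stars}
\Loc_g(S|D_1)=\sum_{\text{stars }\Gamma}\frac{\prod_e d_e}{|\Aut\Gamma|}\int_{[M_\Gamma]^{\vir}}e(\cE)\,.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:II}}
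Let $g_i$ be the genus of $C_i$ and let $C_P$ be the curve at the $P$-vertex. The sequence
\[
0\longrightarrow\bigoplus_i\cO_{C_i}(-y_i)\longrightarrow\varphi^*\cL\longrightarrow\varphi^*\cL|_{C_P}\longrightarrow0
\]
gives $e(\cE)=e(\cE_P)\prod_i(-1)^{g_i}\lambda_{g_i}$, where $\cE_P$ has fibre $H^1(C_P,\varphi^*\cL)$. The stack $M_i$ has virtual dimension $g_i$. So $(-1)^{g_i}\lambda_{g_i}\cap[M_i]^{\vir}$ pushes forward to a multiple $N_i[\pt]$ of the point class of $D_2$, and
\[
\int_{[M_\Gamma]^{\vir}}e(\cE)=N_1\cdots N_k\int_{[M_P]^{\vir}}e(\cE_P)\prod_{i=1}^k\ev_{y_i}^*[\pt]\,.
\]
On $M_P$ all the maps $\ev_{y_i}$ coincide, so this vanishes for $k\geq2$.

For $k=1$ the edge has weight $d$ and $N_1=\LGW_{g_1,0}$. The point condition selects one fibre of $P$, whose normal bundle is trivial. The integral over $M_P$ is therefore $R_{g-g_1}$, where
\[
R_h=\int_{[\Mbar_{h,(d),d}(\bP^1|0)]^{\vir}}e\big(R^1\pi_*\varphi^*(\cO\oplus\cO(-1))\big)\,.
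\]
By \cite[Theorem~5.1]{BP},
\begin{equation}\label{eq:cap}
\sum_{h\geq0}R_h\,\hbar^{2h-1}=\frac{(-1)^{d+1}}{2d\sin\frac{d\hbar}{2}}\,.
\end{equation}
Equation \eqref{eq:stars} now reads $\Loc_g(S|D_1)=d\sum_{g_1+h=g}\LGW_{g_1,0}\,R_h$, which is the claim.\qed

\section{Step III: from local to open invariants}

\subsection{Localisation}
As the deformation is proper for $\beta$, the stack $\Mbar_{g,\bc,\beta}(Y|D)$ is proper and
\[
\Loc_g(S'|D_1')=\int_{[\Mbar_{g,\bc,\beta}(Y|D)]^{\vir}}\prod_{j=1}^n\ev_{x_j}^*[F_x]\,,
\]
where $F_x\subset D$ is the fibre over any point $x\in D_1'$. By \cite{AMW} we may use relative stable maps to expanded targets here.

By adjunction, $D$ is the cotangent bundle of $D_1'\cong\bP^1$. Its tangent weights at $p$ are $\wf$ along $F_p$ and $-\wf$ along $D_1'$. So the subtorus $T_\wf=\ker\wf$ fixes $D$ pointwise, and it acts on the normal bundle of $D$ with weight $-\wu$. In particular, the $T_\wf$-equivariant class $[F_x]$ does not depend on $x$.

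We apply the relative localisation theorem of Graber and Vakil \cite{GV} to $T_\wf$.\footnote{Our moduli stack is open and closed in the one for the projective completion of $Y$, so it does not matter that $Y$ is non-compact.} It expresses the integral as a sum of the following terms.
\begin{itemize}
\item One term comes from the \textbf{simple} locus, where the target is not expanded.
\item There is a \textbf{composite} term for each way of splitting the curve along nodes $y_1,\dots,y_k$ into a simple fixed map to $(Y|D)$ and a rubber map over $D$. Both may be disconnected, and the rubber map carries all the $x_j$. Up to a constant, the term is
\begin{equation}\label{eq:composite}
\int_{M^{\simp}\times_{D^k}M^{\sim}}\frac{\prod_j\ev_{x_j}^*[F_x]}{e(N^{\vir})\,(-\wu-\psi)}\,,
\end{equation}
taken against the diagonal Gysin pullback of $[M^{\simp}]^{\vir}\times[M^\sim]^{\vir}$. The class $N^{\vir}$ comes from $M^{\simp}$, and the class $\psi$ from the rubber stack $M^\sim$.
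\end{itemize}

\subsection{The composite terms}

\begin{lem}\label{lem:rubber}
Every term \eqref{eq:composite} is zero.
\end{lem}

\begin{proof}
Choose $x$ not fixed by $T$. Let $R\subset M^\sim$ be the locus where all $x_j$ map to $F_x$. Since $c_1(D)=0$, the virtual dimension of $M^\sim$ is $k+n-1$, and the refined class $[R]^{\vir}$ has dimension $k-1$. So we may assume $k\geq1$. Let $b$ be the degree of the rubber curve over $D_1'$ and put
\[
\Lambda=F_x\ \text{ if }b=0,\qquad\qquad\Lambda=F_x\cup D_1'\ \text{ if }b>0.
\]

Each connected component of the rubber curve contains some $y_i$. Its image in $D$ is a point or $D_1'$, the only compact curve in $D$. If the image is a point, the component has positive fibre degree and so carries some $x_j$; the point then lies in $F_x$. Evaluation at the $y_i$ thus defines a morphism $\ev\colon R_{\mathrm{red}}\to\Lambda^k$. It is proper, because $D$ is projective over an affine variety.

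Now $\Lambda$ is stratified by affine lines, so $\Lambda^k$ is stratified by copies of $\bA^k$ and has no Chow groups in dimension less than $k$. Hence
\[
\ev_*\big(\psi^i\cap[R]^{\vir}\big)=0\qquad\text{for all }i\geq0.
\]
By the projection formula, the cycle in \eqref{eq:composite} pushes forward to zero in $W=M^{\simp}\times_{D^k}\Lambda^k$. It remains to check that $W$ is proper, so that the degree can be computed there.

Let $\varphi\colon C\to Y$ be a point of $W$, and suppose that $\varphi(y_i)\in F_x$. The component through $y_i$ is $T_\wf$-invariant and is not contained in $D$. So it covers the closure $O\subset S'$ of the $T_\wf$-orbit which ends at $x$. The other end of $O$ lies on the union $B$ of the toric curves different from $D_1'$. As $\cL=\cO_{S'}(-B)$ and $O\not\subset B$, the degree of $\cL$ on $O$ is negative. The component therefore lies in the zero section, and $\varphi(y_i)=x$.

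Thus all $y_i$ map to $D_1'$, and they all map to $x$ if $b=0$. Each connected component of $C$ contains some $y_i$, so $\varphi_*[C]+bD_1'$ is a connected curve of class $\beta$. By Assumption~$\star$ it lies in the zero section. Hence $W$ is supported on a closed substack of a stack of relative stable maps to $(S'|D_1')$, and is proper.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:III}}
Only the simple locus is left. Take $x=p$, so that the insertions lift to $T$. The contribution of the simple locus is the value at $\wf=0$ of a $T$-equivariant integral, which we compute by $T$-localisation \cite{GP}.

In a contributing $T$-fixed map, each $x_j$ goes to $p$. It lies on a component $C_j$ which is the degree $c_j$ cover of $\ell$ fully ramified over $p$ and $q$. The remainder is a $T$-fixed stable map to $X$ of genus $g$ and class $\beta'$, attached to the $C_j$ at $n$ points over $q$. Gluing and smoothing these nodes contributes the factors $\ev_j^*[q]/(\frac{\wu}{c_j}-\psi_j)$. We thus obtain the integral in \eqref{eq:open}, multiplied by one factor for each $C_j$.

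To compute this factor, write $c=c_j$ and $z=\wu/c$. Put $\Pi(a,b)=\prod_{i=a}^b(\wf+iz)$, extended to all integers by the rule $\Pi(a,b)\,\Pi(b+1,b')=\Pi(a,b')$. The restriction of $T_Y(-\log D)$ to $\ell$ is a sum of three line bundles, which contribute as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{summand}&\text{weight at }p&\text{degree on }C_j&\text{Euler class of the moving part of }H^0-H^1\\\hline
T_\ell(-p)&0&c&c!\,z^c\\
\cL&\wf&fc&\Pi(0,fc)\\
N_{\ell/S'}&-\wf&-(f+1)c&(-1)^{(f+1)c+1}\,\Pi(fc+c,0)
\end{array}
\]
We have $\Pi(fc+c,0)\,\Pi(0,fc)=\wf/\Pi(fc+1,fc+c-1)$. The automorphisms of the cover give $1/c$, and the insertion gives $[F_p]|_p=-\wf$. So the factor is
\[
\frac{-\wf}{c}\cdot\frac{1}{c!\,z^c}\cdot\frac{(-1)^{(f+1)c+1}\,\Pi(fc+1,fc+c-1)}{\wf}
=(-1)^c\cdot(-1)^{fc}\,\frac{\prod_{k=1}^{c-1}(fc+k+\wf/z)}{\wu\cdot c!}\,.
\]
At $\wf=0$ this is $(-1)^c$ times the corresponding factor in \eqref{eq:open}. Since $\sum c_j=D_1\cdot\beta$, the proposition follows. The proof of Theorem~\ref{thm:main} is complete.\qed

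\section{The range of the correspondence}

\subsection{Existence of proper toric deformations}

\begin{prop}\label{prop:nef}
If $D_2^2\geq2$, then $(S|D_1)$ deforms to a toric pair $(S'|D_1')$ with $-K_{S'}-D_1'$ nef.
\end{prop}

\begin{proof}
We use induction on the Picard rank. The curve $D_2$ is nef and $(K_S+D_2)\cdot D_2=-2$. By the cone theorem there is an extremal ray on which $K_S+D_2$, and hence $K_S$, is negative. There are three cases.

If $S=\bP^2$, then $D_2$ is a conic and $D_1$ is a line, so no deformation is needed.

If the ray is spanned by the fibre of a $\bP^1$-bundle, then $D_1$ and $D_2$ are sections and $a=D_1^2=4-D_2^2\leq2$. The section $D_1$ presents $S$ as the projectivisation of an extension of line bundles. Scaling the extension class to zero gives a toric pair. The degrees of $-K_{S'}-D_1'$ on its toric curves are $2$, $1$, $2-a$ and $1$, so this class is nef.

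Otherwise the ray is spanned by a $(-1)$-curve $E$ with $D_2\cdot E=0$ and $D_1\cdot E=1$. Then $S$ is the blowup, at a point of the first boundary component, of a Looijenga pair with the same value of $D_2^2$. Deform that pair by induction, and move the centre of the blowup along the boundary to a torus fixed point. The class $-K-D_1$ pulls back under such a blowup, so it remains nef.
\end{proof}

\subsection{Failure without properness}
In both examples $g=m=0$ and $n=1$. They satisfy the three listed conditions of Assumption~$\star$, but the deformation is not proper for $\beta$.

\begin{example}\label{ex:one}
Let $S=\bP^1\times\bP^1$ with rulings $A$ and $B$. Take $D_1\in|A|$, $D_2\in|A+2B|$ and $\beta=B$. One curve of class $B$ passes through a given point of $D_1$, and $\LGW_{0,0}=1$. Deform $S$ to $S'=\bF_2$ with $D_1'$ a fibre, and let $\ell$ be the toric section of class $A+B$. Then $\beta'=-A$ is not effective, so the left-hand side of \eqref{eq:main} vanishes.
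\end{example}

Here a better choice of $S'$ repairs the formula. In the next example there is no choice to make, so the bound in Corollary~B is sharp.

\begin{example}\label{ex:two}
Let $a\in\{3,4\}$ and $S=\bF_{4-a}$, with fibre $A$ and a section $B$ of square $a-4$. Take
\[
D_1\in|B+2A|,\qquad D_2\in|B+(4-a)A|,\qquad\beta=A+2B\,.
\]
Then $D_1^2=a$, $D_2^2=4-a$, $d=1$ and $c:=D_1\cdot\beta=2a-3$.

If $a=3$, every curve of class $\beta$ contains $B$. Pinning at a point outside $B$ and using Lemma~\ref{lem:loop} gives $\LGW_{0,0}=0$. If $a=4$, restriction to $D_1$ is an isomorphism $|\beta|\cong|\cO_{\bP^1}(5)|$. For general $x$ the curve cutting out $5x$ is smooth and counts once, so $\LGW_{0,0}=1$. Formula \eqref{eq:main} would therefore give the disk invariants $0$ and $-1$ respectively.

Scaling an extension class as above deforms $(S|D_1)$ to $\bF_a$ with its positive section. This is the only toric pair of Picard rank two with $(D_1')^2=a$. The curve $\ell$ is a fibre, $f=-1$, and $X=\Tot\big(\cO_{\bP^1}(-a)\oplus\cO_{\bP^1}(a-2)\big)$ with $\beta'=2[\bP^1]$. The torus $T_\wf$ fixes $\bP^1$ and acts on the two summands with weights $\wu$ and $-\wu$. Setting $\wu=1$, formula \eqref{eq:open} becomes
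\[
\OGW_{0,(c),\beta'}=\int_{\Mbar_{0,1}(\bP^1,2)}\frac{h}{1-c\psi}\cdot\frac{1}{e(N^{\vir})}\,,\qquad h=\ev^*[\pt]\,.
\]
The branch morphism $\Mbar_{0,0}(\bP^1,2)\to\bP^2$ has degree $\frac12$. Let $2\eta$ be the pullback of the hyperplane class, so that $\int h\eta^2=\frac14$. The universal curve is a double cover of $\bP^1\times\Mbar_{0,0}(\bP^1,2)$ branched along a divisor of class $2(h+\eta)$. Hence $\psi=\eta-h$, and $R\pi_*\varphi^*\cO(k)$ consists of $k+1$ trivial summands and $k$ summands with first Chern class $-\eta$. This gives $1/e(N^{\vir})=-(1-\eta)^a(1+\eta)^{2-a}$, and so
\[
\OGW_{0,(c),\beta'}=-\tfrac14\big(c^2-2(a-1)c+2(a-1)^2-1\big)\,.
\]
The value is $-1$ for $a=3$ and $-3$ for $a=4$. In both cases \eqref{eq:main} fails.
\end{example}

\end{document}
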